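\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rmks}[lemma]{Remarks}

\newcommand{\ot}{\otimes}
\newcommand{\D}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\GZ}{G_{\mathcal Z}}

\begin{document}

\title[Dimension 16 via projective comodules]
{Hopf algebras of dimension 16 via projective comodules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Garc\'\i a and Vay proved that, over an algebraically closed field of
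characteristic zero, a Hopf algebra of dimension 16 without the
Chevalley property has a pointed dual. We give a short proof of their
theorem. It counts dimensions of projective comodules and relies on
no classification result.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, the ground field $k$ is algebraically closed and has
characteristic $0$. Kaplansky's problem of listing the Hopf algebras
of a given dimension has been solved for prime dimension \cite{Z}, for
the square of a prime \cite{Ng}, and for a number of other dimensions;
see the survey in \cite{BG}. Recent preprints treat dimension $pq$
\cite{ZLY} and the non-semisimple case of dimension 24 \cite{NW}.

\smallbreak
The first dimension in which a non-semisimple Hopf algebra and its
dual can both fail to be pointed is 16. To describe what happens
there, say that a Hopf algebra has the \emph{Chevalley property} when
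$X\ot Y$ is semisimple for all its simple comodules $X$ and $Y$.

\begin{rmks}\label{rmk:chev}
(i) The term comes from \cite{AEG}, where it refers to modules. The
comodule version is that of \cite{CDMM, GV}, and it amounts to asking
that the coradical be a Hopf subalgebra.

\smallbreak
(ii) Pointed Hopf algebras have the property, because their simple
comodules are one-dimensional. So do semisimple ones, because they are
cosemisimple by Theorem \ref{thm:classical} (ii) below.
\end{rmks}

The purpose of this paper is to give a new proof of the following
result.

\begin{theorem}[Garc\'\i a--Vay \cite{GV}]\label{thm:main}
If a Hopf algebra $H$ of dimension $16$ lacks the Chevalley property,
then $H^*$ is pointed and non-semisimple.
\end{theorem}

This theorem finished the classification in dimension 16. It leaves
only four families, all of which had already been described: the
semisimple Hopf algebras \cite{K}, the pointed ones \cite{CDR}, their
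duals \cite{B}, and the remaining ones with the Chevalley property
\cite{CDMM}.

\smallbreak
The original proof, the only one we know of, goes through six possible
coradicals. It uses the lists in \cite{CDR, B, CDMM}, the
classification in dimension 8 \cite{S}, a theorem of Natale on Hopf
algebras generated by a simple subcoalgebra of dimension 4 \cite{Na},
several results of \cite{BD}, and a computation of the extensions of
the Sweedler algebra by itself. None of these is needed here. Apart
from textbook facts on comodules, we use only the classical theorems
of Nichols--Zoeller, Larson--Radford and Radford.

The idea is as follows. If $H$ has dimension 16 and is neither
semisimple nor pointed, then $H$ has a non-central group-like element
and $H^*$ has a non-trivial central one. If $H^*$ is not pointed
either, the same holds with $H$ and $H^*$ interchanged. This forces
each of them to have four group-likes, exactly two of which are
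central. Two possibilities then remain for the simple comodules of
$H$. One gives the Chevalley property, and the other gives too many
central group-likes in $H^*$.

\smallbreak
Counting with projective covers is a method of Etingof and Gelaki
\cite{EG}, developed by Hilgemann and Ng \cite{HN} and by Cheng and Ng
\cite{CN}. From \cite{GV} we keep the plan of assuming that $H$ and
$H^*$ are both non-pointed and looking for Hopf subalgebras of
dimension 8. Other debts are recorded where they occur.

\smallbreak
Section \ref{sec:proj} collects what we need about projective
comodules. Section \ref{sec:central} shows how to obtain central
group-likes of $H^*$ from the blocks of $H$. Both apply in any finite
dimension. Theorem \ref{thm:main} is proved in Section
\ref{sec:proof}.

\smallbreak
Our Hopf algebras are finite-dimensional, with structure maps $\D$,
$\e$ and $S$. We write $G(H)$ for the group of group-likes of $H$ and
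$\GZ(H)$ for the subgroup of those that are central in $H$. A
\emph{comodule} is a finite-dimensional right $H$-comodule, or
equivalently a finite-dimensional left $H^*$-module, and $\Hom$ refers
to comodule maps. The dual $V^*$ of a comodule is formed using $S$. The
set of isomorphism classes of simple comodules is $\Irr H$. We
identify $h\in G(H)$ with the one-dimensional comodule it defines, so
that $G(H)\subseteq\Irr H$ and $1$ is the trivial comodule. Finally,
$P(V)$ is the projective cover of $V$, and $P:=P(1)$.

\section{Projective comodules}\label{sec:proj}

General references for this section are \cite{M} and \cite{EGNO}.

\subsection{Known facts}

\begin{theorem}\label{thm:classical}
Let $H$ be a Hopf algebra.
\begin{enumerate}[(i)]
\item \cite{NZ} The dimension of a Hopf subalgebra of $H$ divides
$\dim H$.
\item \cite{LR1, LR2} $H$ is semisimple if and only if $H^*$ is
semisimple, if and only if $S^2=\id$.
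\item \cite{R, NZ} The order of $S$ divides $4\dim H$. Hence so does
the order of the permutation $V\mapsto V^*$ of $\Irr H$. \qed
\end{enumerate}
\end{theorem}

We shall also use the following standard properties of comodules.

\begin{enumerate}
\item[(P1)] The algebra $H^*$ is Frobenius \cite[Thm. 2.1.3]{M}, that
is, $H\simeq H^*$ as left $H^*$-modules. Thus projective and injective
comodules coincide, duals of projectives are projective, and
$$H\simeq\bigoplus_{V\in\Irr H}P(V)^{\oplus\dim V}.$$
The socle $W$ of $P(V)$ is simple. Moreover $\dim W=\dim V$, since the
injective hull of $W$ occurs $\dim W$ times in $H$.

\smallbreak
\item[(P2)] For any comodule $M$, the map
$m\ot h\mapsto\sum m_0\ot m_1h$ is an isomorphism
$M\ot H\simeq H^{\oplus\dim M}$. So $M\ot Q$ is projective whenever
$Q$ is. In particular, $P(V)$ is a direct summand of $V\ot P$, and
$P(h)\simeq h\ot P$ for $h\in G(H)$.

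\smallbreak
\item[(P3)] For all comodules $X,Y,Z$ we have, by
\cite[Prop. 2.10.8]{EGNO},
\begin{align*}
\Hom(Y\ot X,Z)&\simeq\Hom(Y,Z\ot X^*),\\
\Hom(Z,X\ot Y)&\simeq\Hom(X^*\ot Z,Y).
\end{align*}

\item[(P4)] The \emph{blocks} of $H$ are the classes of the
equivalence relation on $\Irr H$ generated by the existence of a
non-split extension. They correspond to the primitive central
idempotents of $H^*$. All composition factors of an indecomposable
comodule lie in one block. By (P1), a simple projective comodule forms
a block by itself.
\end{enumerate}

\begin{definition}
The \emph{weight} of $V\in\Irr H$ is $\wt(V):=\dim V\cdot\dim P(V)$.
The weight of a subset of $\Irr H$ is the sum of the weights of its
elements.
\end{definition}

From (P1) and (P2) we get
\begin{equation}\label{eq:wt}
\wt(\Irr H)=\dim H,\qquad \wt(G(H))=|G(H)|\dim P.
\end{equation}

\subsection{Comodules of dimension 2}

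The first lemma is a well-known fact about skew-primitive elements;
compare \cite[Prop. 1.8]{AN}.

\begin{lemma}\label{lem:noncentral}
If $g\in G(H)$ and there is a non-split exact sequence of comodules
$0\to g\to M\to 1\to0$, then $g$ is not central in $H$.
\end{lemma}

\begin{proof}
In a suitable basis, the coaction of $M$ is $u\mapsto u\ot g$,
$v\mapsto v\ot1+u\ot x$, where $\D(x)=x\ot1+g\ot x$ and
$S(x)=-g^{-1}x$. Thus $M$ is a comodule over the Hopf subalgebra $K$
generated by $g$ and $x$. If $g$ were central, $K$ would be
commutative, so $S^2=\id$ on $K$. Then $K$ would be cosemisimple by
Theorem \ref{thm:classical} (ii), and the sequence would split.
\end{proof}

In the next lemma we read off the stabilizer of $V$ from $V\ot V^*$,
as in \cite{NR}. Tensor products of two-dimensional projectives are
also exploited in \cite[Section 6]{E}.

\begin{lemma}\label{lem:square}
Suppose that $\dim P=2$, and let $g\in G(H)$ be the socle of $P$. Let
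$V$ be a simple projective comodule of dimension $2$ with
$V^{**}\simeq V$. Then:
\begin{enumerate}[(i)]
\item $\{h\in G(H)\mid h\ot V\simeq V\}=\{1,g\}$, and $g$ has order
$2$;
\item every composition factor of $V\ot V^*$ is $1$ or $g$;
\item $V\ot g\simeq V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The comodule $Q=V\ot V^*$ is projective of dimension 4. For
$h\in G(H)$, property (P3) and $V^{**}\simeq V$ give
$$\Hom(h,Q)\simeq\Hom(h\ot V,V),\qquad
\Hom(Q,h)\simeq\Hom(V,h\ot V).$$
So $h$ embeds in $Q$ if and only if $h\ot V\simeq V$, if and only if
$h$ is a quotient of $Q$.

Since $1$ is a quotient of $Q$, the comodule $P$ is a summand of $Q$.
Hence $g$ embeds in $Q$, and so $g$ is also a quotient of $Q$. As
$g\neq1$ by Lemma \ref{lem:noncentral}, comparing dimensions gives
$Q\simeq P\oplus(g\ot P)$. The simple quotients of $Q$ are then $1$
and $g$. Therefore the stabilizer of $V$, which is a group, equals
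$\{1,g\}$. This proves (i), and (ii) follows since $g^2=1$. For (iii),
apply (i) to $V^*$ and dualize the isomorphism $g\ot V^*\simeq V^*$.
\end{proof}

\section{Central group-like elements}\label{sec:central}

Gradings of the category of comodules give rise to central Hopf
subalgebras of $H^*$; see \cite[Thm. 3.8]{GN} for the semisimple case.
We need only the following elementary form of this principle.

\begin{lemma}\label{lem:chi}
Let $\chi:\Irr H\to k^\times$ be constant on blocks, and suppose that
for all $X,Y\in\Irr H$,
\begin{equation}\label{eq:mult}
\chi(Z)=\chi(X)\chi(Y)\quad\text{for every composition factor $Z$ of
$X\ot Y$}.
\end{equation}
Then some $z\in\GZ(H^*)$ acts on each $V\in\Irr H$ as the scalar
$\chi(V)$.
\end{lemma}

\begin{proof}
Put $z=\sum_B\chi(B)e_B$, where $e_B\in H^*$ is the central idempotent
of the block $B$. This is a central unit. If $\chi$ has the same value
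on all composition factors of a comodule, then $z$ acts on that
comodule as this scalar. By \eqref{eq:mult}, it follows that $\D(z)$
and $z\ot z$ act in the same way on $M\ot N$ when $M$ and $N$ are
indecomposable, and hence for all $M$ and $N$. Taking both to be the
regular $H^*$-module gives $\D(z)=z\ot z$.
\end{proof}

\begin{definition}
A subset $\Sigma\subseteq\Irr H$ is \emph{closed} if it is a union of
blocks, contains $1$, and contains $X^*$ and all composition factors
of $X\ot Y$ whenever $X,Y\in\Sigma$.
\end{definition}

Part (ii) below is a version of the normality of subgroups of index
two. For a related statement about Hopf algebra quotients, see
\cite[Prop. 1.3]{HN}.

\begin{prop}\label{prop:index2}
Let $\Sigma\subseteq\Irr H$ be closed.
\begin{enumerate}[(i)]
\item $\wt(\Sigma)$ divides $\dim H$.
\item If $\wt(\Sigma)=\frac12\dim H$, then $\GZ(H^*)$ is non-trivial.
\end{enumerate}
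\end{prop}

\begin{proof}
Call a comodule \emph{even} if all its composition factors lie in
$\Sigma$, and \emph{odd} if none does. Tensor products and duals of
even comodules are even. By (P4), every comodule is uniquely a sum
$M=M^+\oplus M^-$ of an even and an odd subcomodule, and
$\dim H^+=\wt(\Sigma)$ by (P1).

(i) The coefficient coalgebra of a comodule $M$ is a sum of
homomorphic images of $M$, so it lies in $H^+$ when $M$ is even.
Conversely, $H^+$ lies in its own coefficient coalgebra, by the counit
axiom. Thus $H^+$ is the sum of the coefficient coalgebras of the even
comodules. It is therefore a Hopf subalgebra, and Theorem
\ref{thm:classical} (i) applies.

(ii) Let $X$ be even and $Y$ odd. By (P3), the spaces
$\Hom(Y\ot X,Z)$ and $\Hom(Z,X\ot Y)$ vanish for every even $Z$. Hence
$Y\ot X$ and $X\ot Y$ are odd.

By (P2), the odd part of $Y\ot H$ has dimension $\frac12\dim Y\dim H$.
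The odd summand $Y\ot H^+$ already has this dimension, so $Y\ot H^-$
is even. Every odd simple comodule $Y'$ is a quotient of $H^-$, so
$Y\ot Y'$ is even. Consequently, Lemma \ref{lem:chi} applies to the
function equal to $1$ on $\Sigma$ and to $-1$ on its non-empty
complement.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\emph{From now on $\dim H=16$, and we write $G=G(H)$.} We sort such
Hopf algebras by the following pair of numbers, rather than by their
coradical.

\begin{definition}
$H$ is \emph{of type} $[m,d]$ if $|G|=m$ and $\dim P=d$.
\end{definition}

\subsection{The possible types}

The inequalities \eqref{eq:bounds} in the next proof are a case of
\cite[Lemma 1.2]{CN}; we include the argument.

\begin{lemma}\label{lem:closed}
The subset $G\subseteq\Irr H$ is closed.
\end{lemma}

\begin{proof}
We only have to show that $G$ is a union of blocks. Otherwise there is
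a non-split extension $M$, in one order or the other, between some
$h\in G$ and a simple comodule $V$ of dimension $n\geq2$. Since $M$
has simple head and simple socle, its projective cover and its
injective hull are indecomposable projectives. By (P1), one of them is
$P(h')$ with $h'\in G$, and the other is $P(W)$ with $\dim W=n$. Both
have $h$ and $V$ among their composition factors. Counting the head,
the socle and a factor of a different dimension, we obtain
\begin{equation}\label{eq:bounds}
\dim P=\dim P(h')\geq 2+n\geq4,\qquad \dim P(W)\geq 2n+1.
\end{equation}

So every simple comodule has weight at least 4, and
$\wt(W)\geq n(2n+1)\geq10$. The total weight is 16, which forces
$n=2$ and $\Irr H=\{1,W\}$. Then $\dim P+2\dim P(W)=16$, and the pair
$(\dim P,\dim P(W))$ is $(4,6)$ or $(6,5)$.

By (P2), $W\ot P\simeq P(W)\oplus Q$, where $Q$ is a direct sum of
copies of $P$ and $P(W)$. In the first case $\dim Q=2$, which is not a
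sum of 4's and 6's. In the second $\dim Q=7$, which is not a sum of
6's and 5's.
\end{proof}

\begin{prop}\label{prop:types}
Suppose that $H$ is neither semisimple nor pointed.
\begin{enumerate}[(i)]
\item $\GZ(H)\neq G$.
\item $H$ is of type $[2,2]$, $[2,4]$ or $[4,2]$.
\item If $\dim P=2$, then every simple comodule outside $G$ has
dimension $2$. Its weight is $4$ if it is projective, and $8$
otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The trivial comodule is not projective. Indeed, otherwise all
comodules would be projective by (P2), and $H$ would be semisimple by
Theorem \ref{thm:classical} (ii). So $P$ has a quotient of length two.
This is a non-split extension of $1$ by a simple comodule, which lies
in $G$ by Lemma \ref{lem:closed}. Now apply Lemma
\ref{lem:noncentral}.

(ii) We have just seen that $|G|\geq2$ and $\dim P\geq2$. The number
$\wt(G)=|G|\dim P$ divides 16 by Lemma \ref{lem:closed} and
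Proposition \ref{prop:index2} (i). It is not 16, because
$G\neq\Irr H$.

(iii) Let $V$ be simple of dimension $n\geq2$. Then $V\ot P$ has
length two, so its summand $P(V)$ is either $V$ or all of $V\ot P$.
Thus $\wt(V)$ is $n^2$ if $V$ is projective and $2n^2$ otherwise. The
weights outside $G$ are at least 4, and by (ii) they add up to 12 or
8. Hence none of them equals 9 or exceeds 12, and so $n=2$.
\end{proof}

\subsection{Reduction to type $[4,2]$}

\begin{prop}\label{prop:central}
If $H$ is neither semisimple nor pointed, then $\GZ(H^*)$ is
non-trivial.
\end{prop}

\begin{proof}
By Proposition \ref{prop:index2} (ii), it suffices to find a closed
set of weight 8. In types $[2,4]$ and $[4,2]$, the set $G$ is one.

Let $H$ be of type $[2,2]$. The weights outside $G$ add up to 12, so
the number of simple projective comodules is odd by Proposition
\ref{prop:types} (iii). Duality permutes these comodules, and its
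order is a power of 2 by Theorem \ref{thm:classical} (iii). Hence one
of them, say $V$, is self-dual; this parity argument is also used in
\cite{GV}. The set $G\cup\{V\}$ is a union of blocks of weight $4+4$,
and it is closed by Lemma \ref{lem:square}.
\end{proof}

\begin{cor}\label{cor:42}
Suppose that $H$ is non-semisimple and that neither $H$ nor $H^*$ is
pointed. Then both are of type $[4,2]$, and
$|\GZ(H)|=|\GZ(H^*)|=2$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:classical} (ii), the hypotheses are symmetric in
$H$ and $H^*$, so it is enough to consider $H$. The subgroup $\GZ(H)$
of $G$ is proper by Proposition \ref{prop:types} (i), and it is
non-trivial by Proposition \ref{prop:central} applied to $H^*$. Hence
$|G|\neq2$. By Proposition \ref{prop:types} (ii), $H$ is of type
$[4,2]$, and then $|\GZ(H)|=2$.
\end{proof}

\subsection{Type $[4,2]$}

\begin{prop}\label{prop:42}
Let $H$ be of type $[4,2]$, with $|\GZ(H)|=2$. Then either $H$ has the
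Chevalley property or $|\GZ(H^*)|>2$.
\end{prop}

\begin{proof}
Here $\dim P=2$ and $\wt(G)=8$, so $H$ is neither semisimple nor
pointed. By Proposition \ref{prop:types} (iii), the complement of $G$
in $\Irr H$ consists of one non-projective comodule or of two
projective ones, of dimension 2 in either case.

\smallbreak
\emph{Case 1: there is a single simple comodule $V$ of dimension $2$.}

Then $V^*\simeq V$, and $h\ot V\simeq V$ for all $h\in G$. By (P3),
each of the four elements of $G$ embeds in $V\ot V^*$. Comparing
dimensions, $V\ot V\simeq\bigoplus_{h\in G}h$. Any other tensor
product of two simple comodules has a one-dimensional factor and is
therefore simple. So $H$ has the Chevalley property.

\smallbreak
\emph{Case 2: there are two simple comodules of dimension $2$, both
projective.}

Let $V$ be one of them. Duality permutes the two, so $V^{**}\simeq V$
and Lemma \ref{lem:square} applies. Let $g$ be the socle of $P$ and
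write $\GZ(H)=\{1,c\}$. By Lemma \ref{lem:noncentral},
$g\notin\{1,c\}$. Hence $c\ot V\not\simeq V$ by Lemma
\ref{lem:square} (i). For $h\in G$ the composition factors of $P(h)$
are $h$ and $hg$, and $g^2=1$. So the blocks of $H$ are
$$\{1,g\},\qquad\{c,cg\},\qquad\{V\},\qquad\{c\ot V\}.$$
Write $V\simeq c^r\ot V^*$ with $r\in\{0,1\}$, and choose
$\lambda\in k$ with $\lambda^2=(-1)^r$. Let $\chi$ take the values
$1$, $-1$, $\lambda$, $-\lambda$ on the four blocks, in the order
listed.

We check \eqref{eq:mult}. For every simple $X$ we have
$\chi(c\ot X)=-\chi(X)$, and $c\ot X\simeq X\ot c$ because $c$ is
central. So it suffices to treat $X,Y\in\{1,g,V\}$, and the cases with
a factor $1$ are trivial. By Lemma \ref{lem:square},
$$g\ot g\simeq1,\qquad g\ot V\simeq V\simeq V\ot g,$$
and the composition factors of $V\ot V\simeq c^r\ot V\ot V^*$ lie in
$\{c^r,c^rg\}$, where $\chi$ equals $(-1)^r=\lambda^2$. Thus
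\eqref{eq:mult} holds.

By Lemma \ref{lem:chi}, the two choices of $\lambda$ give two elements
of $\GZ(H^*)$. They are distinct, since they act differently on $V$.
Neither is the identity, since both act as $-1$ on $c$. Therefore
$|\GZ(H^*)|>2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Remarks \ref{rmk:chev} (ii), $H$ is neither semisimple nor pointed.
Then $H^*$ is non-semisimple by Theorem \ref{thm:classical} (ii). If
$H^*$ were not pointed, Corollary \ref{cor:42} and Proposition
\ref{prop:42} would show that $H$ has the Chevalley property, contrary
to the hypothesis.
\end{proof}

\end{document}
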